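\documentclass[12pt, a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcounter{statements}
\newtheorem{theorem}[statements]{Theorem}
\newtheorem{proposition}[statements]{Proposition}
\newtheorem{lemma}[statements]{Lemma}
\newtheorem{corollary}[statements]{Corollary}
\newtheorem{problem}[statements]{Problem}
\newtheorem{question}[statements]{Question}
\theoremstyle{definition}
\newtheorem{example}[statements]{Example}
\newtheorem{definition}[statements]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[statements]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Proof}{{\bf Proof}}

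\begin{document}

\title{Weak Landau--Ginzburg models and rationality of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain birational invariants of a Fano variety from the singular fibers of an arbitrary generic Laurent polynomial mirror, assuming that its Hodge classes are generated by divisors. In dimensions 3 and 4 the log canonical thresholds of the fibers are birational invariants, and rationality forces unipotent monodromy of periods around non-normal fibers. In any dimension $n$, rationality forces infinite monodromy around the fibers that correspond to $H^{n-1,1}$. On the other hand, for every $n\geq 5$ we construct a rational Fano variety whose generic mirror has a reducible fiber with non-unipotent monodromy. So the rationality criterion of Katzarkov and Przyjalkowski, whose extension to higher dimensions was asked for by Lee and Przyjalkowski, breaks down in dimension 5.
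\end{abstract}

\maketitle

\section{Introduction}

A weak Landau--Ginzburg model of a smooth Fano variety $X$ is a Laurent polynomial whose constant terms series is the regularized quantum period of $X$ and whose fibers can be compactified to a Calabi--Yau family. Przyjalkowski~\cite{Prz13} gave such polynomials for the 17 families of Fano threefolds of Picard rank 1, and found that their central fibers have $h^{12}(X)+1$ components. This was a step in Katzarkov's program, which aims to read the birational geometry of $X$ from the singular fibers of its mirror.

The main evidence for the program comes from threefolds. A general Fano threefold in a given family is rational exactly when the monodromy around each reducible fiber of its generic standard model is unipotent. This was proved by Katzarkov and Przyjalkowski~\cite{KP09} for Picard rank 1, and by Lee and Przyjalkowski~\cite{LP25} for all 105 families. Both proofs compare, family by family, the known answer to the rationality problem with the geometry of a particular pencil. The second paper asks what happens in general.

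\begin{question}[\cite{LP25}]
\label{question:LP}
Suppose that the monodromy of a generic Landau--Ginzburg model of a smooth Fano variety is not unipotent. Must the variety be irrational?
\end{question}

As for threefolds, one should look at reducible fibers here; see Example~\ref{example:quadrics}. We take monodromy to mean the monodromy of the Picard--Fuchs equation. Our results are the following. In the first two, $X$ is a smooth Fano variety of dimension $n$ whose ring of Hodge classes is generated by divisors, and $f$ is \emph{any} generic Laurent polynomial mirror of $X$ in the sense of Definition~\ref{definition:LG}.

\begin{itemize}
\item For $n=3,4$ the log canonical thresholds of the fibers of $f$ that are less than 1 form a birational invariant of $X$. If $X$ is rational, then all fibers are log canonical and the monodromy around the non-normal ones is unipotent (Theorem~\ref{theorem:four}).
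\item For all $n\geq 3$, if $X$ is rational, then the monodromy around every eigenvalue of quantum multiplication by $c_1(X)$ on $H^{n-1,1}(X)$ has a non-trivial unipotent Jordan block (Theorem~\ref{theorem:all}).
\item For every $n\geq 5$ there is a rational Fano variety whose generic Givental model has non-unipotent monodromy around a reducible fiber. As $n$ grows, eigenvalues of every finite order occur (Theorem~\ref{theorem:counterexample}).
\end{itemize}

The proofs use no classification of Fano varieties. The table gives the invariant for Picard rank 1 threefolds, numbered as in~\cite{Prz13}. It is empty for the eight remaining families.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c||}
\hline
$N$ & 1 & 2 & 3 & 4 & 5 & 7 & 11 & 12 & 13\\
\hline
Variety & $X_2$ & $X_4$ & $X_6$ & $X_8$ & $X_{10}$ & $X_{14}$ & $V_1$ & $V_2$ & $V_3$\\
\hline
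Threshold & $1/6$ & $1/4$ & $1/3$ & $1/2$ & $1/2$ & $2/3$ & $1/3$ & $1/2$ & $2/3$\\
\hline
\end{tabular}
\medskip
\caption{\label{table}Thresholds of central fibers.}
\end{table}

The birational input is the theory of Hodge atoms of Katzarkov, Kontsevich, Pantev and Yu~\cite{KKPY25}, which rests on Iritani's blow-up formula~\cite{Ir23}. Formal exponents of quantum connections were used against rationality in dimension at most 4 in~\cite{Cai26}, \cite{CCKKM26} and~\cite{CHL26}. The idea of using the exponents themselves, and not only their classes modulo $\ZZ$, is the spectral dimension of~\cite{CKK26}; holomorphic forms on centers of blow-ups are also used there. Our contribution is the link with the singular fibers. The period condition concerns a single power series at infinity, and we show that it nevertheless identifies the exponents of all singular fibers of $f$ with those of the atoms of $X$ (Theorems~\ref{theorem:periods} and~\ref{theorem:atoms}).

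The answer to Question~\ref{question:LP} is incomplete in two respects. We need the assumption on Hodge classes, which is automatic for threefolds but not for fourfolds. And we do not check that the Givental models in Theorem~\ref{theorem:counterexample} have \emph{smooth} Calabi--Yau compactifications; the conclusion holds for every compactification. Birational invariance of thresholds for $n\geq5$ remains conditional, see Remark~\ref{remark:conditional}.

\section{Periods of Laurent polynomials}
\label{section:periods}

\subsection{Weak Landau--Ginzburg models}
All varieties are complex. Let $X$ be a smooth Fano variety of dimension $n\geq 3$ and Picard rank $\rho$. For $q\in \mathrm{Hom}(H_2(X,\ZZ)/tors,\CC^*)=(\CC^*)^\rho$ put
$$
I_X(q,\tau)=1+\sum_{\beta}\langle \psi^{d-2}\,\mathrm{pt}\rangle_\beta\, q^\beta\tau^{d},\qquad d=-K_X\cdot\beta\geq 2 .
$$
For a Laurent polynomial $f$ let $\phi_f(d)$ be the constant term of $f^d$, and put
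$$
I_f(\tau)=\sum_{d\geq0}\phi_f(d)\frac{\tau^d}{d!},\qquad G_f(\lambda)=\sum_{d\geq0}\phi_f(d)\lambda^{-d-1}.
$$

\begin{definition}
\label{definition:LG}
A Laurent polynomial $f$ in $n$ variables, whose Newton polytope has the origin in its interior, is a \emph{very weak Landau--Ginzburg model} for $(X,q)$ if $I_f(\tau)=I_X(q,\tau)$. It is \emph{generic} if the coordinates of $q$ are algebraically independent over $\QQ$. It is \emph{weak} if it has a \emph{Calabi--Yau compactification}, that is, a fiberwise compactification whose total space is smooth with trivial canonical class.
\end{definition}

If $\rho=1$, then any very weak model becomes generic after multiplication by a constant.

In the rest of this section $f$ is any Laurent polynomial on $\TT=(\CC^*)^n$, $n\geq2$, with the origin in the interior of its Newton polytope. Put
$$
\omega=\frac1{(2\pi i)^n}\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_n}{x_n}.
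$$
Choose a smooth projective compactification $\overline Y$ of $\TT$ with simple normal crossings boundary, which dominates a toric one and on which $f$ is a morphism to $\PP^1$. The form $\omega$ has poles only along toric valuations, and these poles are simple. The function $f$ has a pole along every toric valuation. So $\omega$ is regular on $Y=f^{-1}(\CC)$.

Let $U\subset\CC$ be the set over which $Y$ is smooth, and let $\eta=\omega/df$. This is a holomorphic form of top degree on the fibers $Y_\lambda$, $\lambda\in U$. Its integrals over locally constant cycles with complex coefficients are called \emph{periods} of $f$. They form a local system $\cP$ of functions on $U$, the solutions of the Picard--Fuchs equation. Let $\|\eta\|^2=\int_{Y_\lambda}|\eta|^2$ be the Hodge norm.

\begin{theorem}
\label{theorem:periods}
The local system $\cP$ is irreducible and is spanned by the analytic continuations of $G_f$.
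\end{theorem}

\Proof.
By~\cite[1.13]{De87}, the variation $R^{n-1}f_*\CC$ on $U$ is an orthogonal sum of complex variations of Hodge structures $V_j$ which are irreducible as local systems. Write $\eta=\sum\eta_j$ accordingly. Each $\eta_j$ is again a holomorphic family of holomorphic top forms, and $\|\eta_j\|\leq\|\eta\|$. Consider the holomorphic $n$-form $\omega_j=df\wedge\eta_j$ on $f^{-1}(U)$. By Fubini's theorem,
$$
\int\chi(f)|\omega_j|^2\leq\int\chi(f)|\omega|^2
$$
for every measurable function $\chi\geq0$ on $U$.

So $\omega_j$ is square integrable near every finite fiber and extends holomorphically to $Y$. Near $f^{-1}(\infty)$ the measure $|f|^{-\varepsilon}|\omega_j|^2$ is finite for all $\varepsilon>0$, so $\omega_j$ has at most simple poles there. The space of logarithmic $n$-forms of $\TT$ is $\CC\omega$. Hence every $\eta_j$ is a constant multiple of $\eta$. This means that $\eta$ lies in a single $V_j$, and $\cP$ is the dual of this $V_j$.

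It remains to see that $G_f$ is a period. For large $|\lambda|$ it is the integral, over the compact torus, of the form $\omega/(\lambda-f)$, which is regular on $\overline Y\setminus Y_\lambda$. The compact torus is homologous to zero in $\overline Y$, since a suitable translate of it bounds a solid torus meeting a toric divisor. So it is homologous in $\overline Y\setminus Y_\lambda$ to a tube over a cycle in $Y_\lambda$, and the residue formula applies.
\qed

\subsection{Exponents of fibers}
Fix $\lambda\in\CC$, and let $x$ be the coordinate on $\CC$ centered at $\lambda$. Near $x=0$ each period is a convergent sum of terms $c\,x^{a-1}(\log x)^k$ with $a\in\QQ$.

\begin{definition}
The set of \emph{exponents} $E_\lambda(f)$ consists of the numbers $a$ such that some period has a non-zero term $c\,x^{a-1}(\log x)^k$ with $a\notin\ZZ$ or $k\geq1$. The \emph{threshold} of the fiber over $\lambda$ is
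$$
c_\lambda(f)=\min\Big\{1,\ \inf_D\frac{1+\ord_D\,\omega}{\ord_D(f-\lambda)}\Big\},
$$
where $D$ runs over divisorial valuations with $\ord_D(f-\lambda)>0$.
\end{definition}

On a Calabi--Yau compactification $\omega$ has no zeros. Indeed, the ratio of $\omega$ to a generator of the canonical bundle is regular and is a monomial on $\TT$. It is locally constant on the fibers, while $f$ is not a function of one monomial; so it is constant. Thus $c_\lambda(f)$ is the usual log canonical threshold of the fiber of a Calabi--Yau compactification, if there is one.

We call the fiber over $\lambda$ \emph{non-normal} if it is non-normal as a subscheme of $\TT$ or of a Calabi--Yau compactification. This includes all non-reduced fibers and all connected reducible ones. The next lemma is a global form of a well-known result of Varchenko~\cite{Va82}.

\begin{lemma}
\label{lemma:threshold}
All exponents are positive, and $c_\lambda(f)=\min(\{1\}\cup E_\lambda(f))$. If the fiber over $\lambda$ is non-normal, then $E_\lambda(f)$ contains a number $a\leq1$.
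\end{lemma}

\Proof.
Let $p_1,\ldots,p_r$ be a basis of periods. On a sector at $x=0$ we have
\begin{equation}
\label{equation:norm}
\|\eta\|\leq C\max|p_j|,\qquad |p_j|\leq C\,\|\eta\|\cdot\big|\log|x|\big|^{C}.
\end{equation}
The first inequality holds because $\|\eta\|^2$ is a Hermitian form in the $p_j$ with constant coefficients. The second holds because norms of flat sections grow at most logarithmically~\cite[Theorem 6.6]{Sch73}.

Let $x^{a-1}$ be the smallest power that occurs in a period. By~\eqref{equation:norm}, the function $|x|^{-2c}\|\eta\|^2$ is integrable near $0$ for $c<a$ and is not for $c>a$. Its integral equals $\int|f-\lambda|^{-2c}|\omega|^2$. A computation on a log resolution of the fiber now gives $c_\lambda(f)=\min\{1,a\}$. Since $\omega$ is regular on $Y$, this number is positive. This proves the first assertion.

Let the fiber be non-normal. We may assume that $c_\lambda(f)=1$. Then the fiber is log canonical where $\omega\neq0$, so it is reduced and has normal crossings in codimension 1. Being a non-normal hypersurface, it is singular in codimension 1. So there is a point where $\omega\neq0$ and $f-\lambda$ is a product of two local coordinates. Integrating near this point we get $\|\eta\|^2\geq C\log(1/|x|)$. Hence some period is unbounded.
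\qed

\subsection{Laplace transform}

\begin{proposition}
\label{proposition:Laplace}
Let $P$ be the differential operator of minimal order over $\CC(\tau)$ that annihilates $I_f$.
\begin{enumerate}
\item The formal solutions of $P$ at $\tau=\infty$ are spanned by series
$$
e^{\lambda\tau}\sum c_{a,k}\,\tau^{-a}(\log\tau)^k .
$$
For a given $\lambda$, the set of numbers $a$ that occur is $E_\lambda(f)$.
\item Some solution of $P$ at $\tau=0$ involves $(\log\tau)^k$ with $k\geq n$.
\end{enumerate}
\end{proposition}

\Proof.
We first look at periods near $\lambda=\infty$. The function $|\lambda|^{-\varepsilon}\|\eta\|^2$ is integrable there for all $\varepsilon>0$. By the estimates~\eqref{equation:norm} at infinity, periods are $O(|\lambda|^{-1}\log^C|\lambda|)$, so $\lambda\eta$ is a section of the canonical extension. Let $s$ be the size of the largest Jordan block with eigenvalue 1 of the monodromy of $\cP$ at infinity. The norm estimates of~\cite{Sch73} give $\|\eta\|^2=O(|\lambda|^{-2}\log^{s-1}|\lambda|)$. On the other hand, the set $\{|f|\leq R\}$ contains a box $\{|\log|x_j||\leq c\log R\}$, so its volume is at least $C\log^nR$. Hence $s\geq n$, and there is a period
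$$
p=\sum_{d\geq0}\lambda^{-1-d}\,h_d(\log\lambda)
$$
in which some polynomial $h_d$ has degree at least $n-1$. In particular, the irreducible local system $\cP$ is non-trivial.

Identify the Weyl algebras in $\tau$ and in $\lambda$ by $\tau=-\partial_\lambda$, $\partial_\tau=\lambda$, and denote this algebra by $\cD$. We have $I_f=\frac1{2\pi i}\oint e^{\lambda\tau}G_f\,d\lambda$. So an operator annihilates $I_f$ if and only if it sends $G_f$ to a polynomial. Such an operator annihilates the differences of continuations of $G_f$. These span a non-zero subsystem of $\cP$, which is all of $\cP$ by Theorem~\ref{theorem:periods}. Thus $I_f$ and $G_f$ generate the same $\cD$-module $M$. On the $\lambda$-line it is regular holonomic, also at infinity, it has no torsion, and its solutions form $\cP$.

(1) Let $\mathcal N$ be the space of formal sums of terms $c\,x^{a-1}(\log x)^k$ at a point $\lambda$. By the stationary phase formula~\cite{Ma91}, the formal solutions of $M$ at $\tau=\infty$ are sums of Laplace transforms of solutions with values in $\mathcal N/\CC[[x]]$ at the various points $\lambda$. The transform sends $x^{a-1}$ to $e^{\lambda\tau}\tau^{-a}/\Gamma(1-a)$, and it is extended to logarithms by differentiation in $a$. The group $\mathrm{Ext}^1_\cD(M,\CC[[x]])$ is dual to the kernel of $x$ on $M$, so it vanishes. Therefore solutions in $\mathcal N/\CC[[x]]$ lift to solutions in $\mathcal N$, which are the periods.

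(2) Take a large $\lambda_0>0$. As $\cP$ has no coinvariants, $p=\sum(g_j-1)p_j$ for some periods $p_j$ and loops $g_j$ in $U$ based at $\lambda_0$. For $\mathrm{Re}\,\tau<0$ consider
$$
\int_{\lambda_0}^{\infty}e^{\lambda\tau}p\,d\lambda+\sum_j\int_{g_j}e^{\lambda\tau}p_j\,d\lambda .
$$
The boundary terms of integration by parts cancel, so this is a solution of $P$. The integrals over loops are entire functions of $\tau$. The first integral contains $\tau^d(\log\tau)^{1+\deg h_d}$.
\qed

\section{Atoms of quantum connections}
\label{section:atoms}

We recall what we need from~\cite{KKPY25}; see also~\cite[Section 2]{CCKKM26}. Let $W$ be a smooth projective variety of dimension $m$, and let $\Hdg(W)$ be its ring of Hodge classes. Choose a homogeneous basis of this ring consisting of divisors $D_i$ and of other classes $T_j$, with $T_0=1$. The big quantum product $\star$ depends on the corresponding coordinates $q_i$ and $t_j$. Let $K$ be quantum multiplication by
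$$
c_1(W)+\sum_j\Big(1-\frac{\deg T_j}2\Big)t_jT_j,
$$
and let $\mu$ act on $H^k(W)$ by $(k-m)/2$. The operators
$$
\nabla_{z\partial_z}=z\partial_z-\frac Kz+\mu,\qquad \nabla_i=q_i\partial_{q_i}+\frac{D_i\star}z,\qquad \nabla_{t_j}=\partial_{t_j}+\frac{T_j\star}z
$$
define a flat connection. They preserve $\Hdg(W)$ and each of the spaces
$$
H^{(k)}(W)=\bigoplus_{p}H^{p+k,p}(W).
$$
Every eigenvalue of $K$ occurs on $\Hdg(W)$, because this subspace contains the unit.

Over the completed field of Puiseux series, the series that define $\star$ converge on a smooth connected analytic space $B_W$. It is given by the conditions that $-\sum\log|q_i|D_i$ is ample and $|t_j|<1$ for $j\neq0$. Let $B_W^\circ\subset B_W$ be the connected dense open set where $K$ has the largest number of eigenvalues. These eigenvalues form a finite \'etale cover of $B^\circ_W$, whose sheets we call \emph{atoms}.

Over this cover the decomposition into generalized eigenspaces of $K$ extends uniquely to a decomposition $\Hdg(W)[[z]]=\bigoplus_u\cH_u$ preserved by $\nabla$. On $\cH_u$ put
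$$
\theta=\nabla_{z\partial_z}+u/z .
$$

\begin{definition}
\label{definition:exponents}
Let $\Xi\subset\QQ$ be a set with $\Xi+1\subset\Xi$. An atom $u$ \emph{has exponents in $\Xi$} if for every $l\geq1$ there is a non-zero $b\in\QQ[x]$, with all roots in $\Xi$, such that $\theta^kb(\theta)\cH_u\subset z^l\cH_u$ for all $k\geq0$.
\end{definition}

For a given $b$ this condition says that certain analytic functions vanish. So if it holds on an open subset of the cover, it holds on the whole connected component. The same is true of the condition that $u$ is an eigenvalue of $K$ on $H^{(k)}(W)$. By a \emph{property} of atoms we mean a logical combination of conditions of these two kinds. The number of atoms with a given property can then be counted over any small open subset of $B_W^\circ$.

\begin{theorem}[\cite{Ir23}, \cite{IK23}, {\cite[Sections 4 and 5]{KKPY25}}]
\label{theorem:Iritani}
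Let $\widetilde W$ be the blow-up of $W$ along a smooth subvariety $Z$ of codimension $r\geq2$. There is an isomorphism between non-empty open subsets of $B_{\widetilde W}$ and $B_W\times B_Z^{r-1}$ which lifts to an isomorphism of connections
$$
H^*(\widetilde W)[[z]]\cong H^*(W)[[z]]\oplus H^*(Z)[[z]]^{\oplus(r-1)}
$$
compatible with Hodge classes and with the spaces $H^{(k)}$. In the same sense, the connection of the projectivization of a rank $r$ vector bundle on $W$ is the sum of $r$ copies of the connection of $W$.
\end{theorem}

\begin{corollary}
\label{corollary:invariance}
Let $n\geq2$, and suppose that no atom of a variety of dimension at most $n-2$ has a certain property. Then the number of atoms with this property is a birational invariant of smooth projective $n$-folds. It is zero for rational varieties and even for ruled ones.
\end{corollary}

\Proof.
Each factor in Theorem~\ref{theorem:Iritani} has its own coordinate $t_0$, so eigenvalues from different factors are generically distinct. Hence the number of atoms with a given property is additive. Apply weak factorization~\cite{AKMW02}. The space $\PP^n$ is a projective bundle over a point, and $W\times\PP^1$ has each atom of $W$ twice.
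\qed

\medskip

We need two facts about centers of blow-ups; compare~\cite{KKPY25} and~\cite[Chapters 3 and 5]{CKK26}.

\begin{lemma}
\label{lemma:surfaces}
Let $\dim Z=m\leq2$. Every atom of $Z$ has exponents in $-j/2+\ZZ_{\geq0}$ for some integer $j$ with $0\leq j\leq m$.
\end{lemma}

\Proof.
By Theorem~\ref{theorem:Iritani} and the classification of minimal surfaces we may assume that $K_Z$ is nef. The dimension axiom then shows that $K-t_0$ raises cohomological degree by at least 2. So $t_0$ is the only atom.

For $v\in H^k(Z)$ give $z^lv$ the weight $l+(k-m)/2$. On $\Hdg(Z)[[z]]$ all weights lie in $-m/2+\ZZ_{\geq0}$. The operator $\theta$ preserves the decreasing filtration by weight, and $\theta-w$ is nilpotent on the graded piece of weight $w$. Elements of weight at least $l+m/2$ are divisible by $z^l$. So we can take $j=m$.
\qed

\begin{lemma}
\label{lemma:forms}
Let $\dim Z=m\geq1$, and let an atom $u$ of $Z$ be an eigenvalue of $K$ on $H^{(m)}(Z)=H^{m,0}(Z)$. If $u$ has exponents in $\Xi$, then $-m/2\in\Xi$.
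\end{lemma}

\Proof.
As $H^{m,0}(Z)\neq0$, the variety $Z$ is not uniruled. So for $\beta\neq0$ the genus 0 stable maps of class $\beta$ sweep out a proper subvariety. Classes supported on it have no components in $H^0$ or $H^{m,0}$. Neither do cup products with Hodge classes of positive degree. Thus the image of $K-t_0$ has no such components, and in particular $u=t_0$.

Let $\epsilon$ be the projection to $H^0$. We get $\epsilon(\theta v)=(z\partial_z-m/2)\epsilon(v)$. Also, $\epsilon$ vanishes on all generalized eigenspaces of $K$ except the one for $t_0$, so there is $v\in\cH_u$ with $\epsilon(v)=1+O(z)$. Then $\epsilon(b(\theta)v)=b(-m/2)+O(z)$. Hence $b(\theta)v\in z\cH_u$ implies $b(-m/2)=0$.
\qed

\section{Reconstructing birational invariants}
\label{section:main}

In this section $X$ is a smooth Fano variety of dimension $n\geq3$ such that \emph{the ring $\Hdg(X)$ is generated by divisors}, and $f$ is a generic very weak Landau--Ginzburg model for $(X,q)$. For threefolds the assumption follows from the hard Lefschetz theorem. For fourfolds it is a condition on $H^4(X)$ only.

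\begin{lemma}
\label{lemma:unit}
A differential operator in $q$ and $z$ with coefficients in $\QQ(q,z)$ annihilates $y=z^{-n/2}I_X(q,1/z)$ if and only if it annihilates the section $1$ of the small quantum connection.
\end{lemma}

\Proof.
By a solution of a differential module we mean a homomorphism from it to functions. The solutions of the small quantum connection on $\Hdg(X)$ are indexed by $\gamma\in\Hdg(X)\otimes\CC$. Their values at $1$ are the components of the $J$-function (see~\cite{GGI16}):
$$
y_\gamma=z^{-n/2}\int_X\gamma\cdot z^{-c_1(X)}\prod_i q_i^{D_i}\cdot\Big(1+\sum_{\beta\neq0}q^\beta z^{K_X\cdot\beta}J_\beta\Big),\qquad J_\beta\in\Hdg(X).
$$
We have $y=y_{\mathrm{pt}}$. So the differential module $M'$ generated by $y$ is a quotient of the one generated by $1$. Its solutions are the $y_\gamma$ for $\gamma$ in a subspace $\mathfrak a$. The monodromy in $q_i$ multiplies $\gamma$ by $\exp(2\pi\sqrt{-1}D_i)$ and preserves $\mathfrak a$. Since divisors generate the ring, $\mathfrak a$ is an ideal.

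The coordinates of the point $q$ attached to $f$ are algebraically independent. So the minimal equation for $y$ in the variable $z$ specializes at this point to the minimal equation for $z^{-n/2}I_f(1/z)$, and each local solution of the latter is the restriction of a solution of $M'$. By Proposition~\ref{proposition:Laplace}(2), some $y_\gamma$ with $\gamma\in\mathfrak a$ involves $(\log z)^n$. Then $\gamma\cdot c_1(X)^n\neq0$, so $\gamma$ is invertible. Hence $\mathfrak a$ is the whole ring, and an operator that annihilates $y$ annihilates all $y_\gamma$.
\qed

\begin{theorem}
\label{theorem:atoms}
The eigenvalues of $c_1(X)\star_q$ are exactly the numbers $\lambda$ with $E_\lambda(f)\neq\varnothing$. They do not split in big quantum cohomology, and so they correspond bijectively to the atoms of $X$. The atom that corresponds to $\lambda$ has exponents in $\Xi$ if and only if $E_\lambda(f)-n/2\subset\Xi$.
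\end{theorem}

\Proof.
Let $F$ be an algebraic closure of $\QQ(q)$, embedded in $\CC$ by means of our point $q$. The derivations $\partial_i=q_i\partial_{q_i}$ extend to $F$.

\emph{Step 1: small quantum cohomology.}
For an eigenvalue $\lambda\in F$ let $\cH^0$ be the corresponding summand of $\Hdg(X)\otimes F[[z]]$, and let $e\neq0$ be the component of $1$ in it. By Lemma~\ref{lemma:unit} and Proposition~\ref{proposition:Laplace}(1), the differential module in $z$ generated by $1$ is a sum of regular modules twisted by exponentials $e^{\lambda'/z}$, one for each $\lambda'$ with $E_{\lambda'}(f)\neq\varnothing$. The leading term of $\theta$ on $\cH^0$ is nilpotent, so only the summand with $\lambda'=\lambda$ can project non-trivially to $\cH^0[z^{-1}]$. This proves the first assertion. It also shows that $e$ is a $z$-adically convergent sum of non-zero generalized eigenvectors of $\theta$ whose eigenvalues are exactly $E_\lambda(f)-n/2$.

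Put $\Xi_0=E_\lambda(f)-n/2+\ZZ_{\geq0}$ and $\delta_i=\nabla_i-\partial_i\lambda/z$. The operators $\delta_i$ commute with $\theta$, so they preserve its generalized eigenspaces. Divisors generate the quantum ring, by induction on degree. By Nakayama's lemma, $\cH^0$ is spanned over $F[[z]]$ by monomials in the $z\delta_i$ applied to $e$. It follows that $\theta$ is regular singular on $\cH^0[z^{-1}]$. Let $\cV$ be the closed span of its generalized eigenvectors with eigenvalues in $\Xi_0$. This is a lattice which contains $\cH^0$ and is preserved by $\theta$ and by the $\delta_i$. For each $l$ there is a polynomial $b_l$ with roots in $\Xi_0$ such that $b_l(\theta)\cV\subset z^l\cV$.

\emph{Step 2: deformation along a line.}
This step is in the spirit of the unfolding theorem of Hertling and Manin~\cite{HM04}. Restrict the big quantum connection to a formal line $t_j=a_js$, where $a_j\in\QQ$. Put $R=F[[s,z]]$. The summand $\cH^0$ deforms to a free $R$-module $\cH$ preserved by $\nabla$. We again write $e$ for the component of $1$. By Nakayama's lemma,
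$$
z\nabla_se=\sum_Ic_I(s,z)\,(z\nabla)^Ie,\qquad c_I\in R,
$$
where $(z\nabla)^I$ runs over finitely many monomials in the $z\nabla_i$. Let $u\in F[[s]]$ be the solution of
$$
\partial_su=\sum_Ic_I(s,0)\,(\partial u)^I,\qquad u|_{s=0}=\lambda .
$$
Consider the commuting operators
$$
\theta=\nabla_{z\partial_z}+u/z,\qquad\delta_i=\nabla_i-\partial_iu/z,\qquad\delta_s=\nabla_s-\partial_su/z .
$$
Substitute $z\nabla_i=z\delta_i+\partial_iu$ in the formula for $z\nabla_se$. By the choice of $u$, all terms of $z\delta_se$ that are not divisible by $z$ cancel. So $\delta_se$ lies in $R\langle\delta_1,\ldots,\delta_\rho\rangle e$. This module is therefore preserved by $\delta_s$. It contains $\cH$, and its reduction modulo $s$ lies in $\cV$. Hence the Taylor expansion
$$
T(v)=\sum_{k\geq0}\frac{s^k}{k!}\,(\delta_s^kv)|_{s=0}
$$
is an $R$-linear map $T\colon\cH\to\cV[[s]]$. It commutes with $\theta$ and satisfies $T\delta_s=\partial_sT$.

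Choose a basis of $\cH$, and reduce it to a basis of $\cH^0$. The entries of the matrix of $T$ have poles of bounded order in $z$. If $A$ is the matrix of $\delta_s$, then $A$ has at most a simple pole, and
$$
\det T=\exp\int_0^s\mathrm{tr}A\,ds .
$$
The left side has a pole of bounded order, so $\mathrm{tr}A$ has no pole. Thus $\det T$ is a unit of $R$, and $z^c\cV[[s]]\subset T(\cH)$ for some $c$ that does not depend on the line. Consequently
\begin{equation}
\label{equation:line}
\theta^k\cH\subset z^{-c}\cH,\qquad\theta^kb_{l+c}(\theta)\cH\subset z^l\cH\qquad\text{for all }k\geq0,\ l\geq1 .
\end{equation}
The first inclusion shows that $K-u$ is nilpotent on $\cH/z\cH$.

\emph{Step 3: conclusion.}
A power series in $t$ over $F$ that vanishes on all rational lines is zero. So the eigenvalue $\lambda$ does not split over $F[[t]]$, and~\eqref{equation:line} holds over this ring. Take a point of $B_X$ with $t=0$ and algebraically independent $q_i$, and embed $F$ in the germs of analytic functions of $q$ at this point. The identities just proved are identities between Taylor series of analytic functions, so they hold in a neighborhood. There the number of eigenvalues is constant, hence maximal. So the $\lambda$ correspond to the atoms, and the atom of $\lambda$ has exponents in $\Xi_0$.

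Conversely, let this atom have exponents in $\Xi$, and restrict to $t=0$. For every $l$ we get a polynomial $b$ with roots in $\Xi$ such that $b(\theta)e\in z^l\cV$. Each eigenvalue of $\theta$ that occurs in $e$ is a root of $b$ once $l$ is large. So $E_\lambda(f)-n/2\subset\Xi$.
\qed

\medskip

Let $\mathcal C(f)$ be the finite collection, with multiplicities, of the thresholds $c_\lambda(f)$ that are less than 1.

\begin{theorem}
\label{theorem:four}
Consider smooth Fano varieties of dimension $n=3$ or $4$ whose Hodge classes are generated by divisors. Let $f$ and $f'$ be generic very weak Landau--Ginzburg models for two such varieties $X$ and $X'$.
\begin{enumerate}
\item If $X$ and $X'$ are birational, then $\mathcal C(f)=\mathcal C(f')$.
\item If $X$ is ruled, then all multiplicities in $\mathcal C(f)$ are even.
\item If $X$ is rational, then $\mathcal C(f)$ is empty, and the monodromy of periods around every non-normal fiber of $f$ is unipotent.
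\end{enumerate}
\end{theorem}

\Proof.
Take $c\leq1$ and put $\Xi=\QQ\cap[c-n/2,\infty)$. By Lemma~\ref{lemma:surfaces}, all atoms in dimension at most $n-2$ have exponents in $\Xi$. So Corollary~\ref{corollary:invariance} applies to the property of not having exponents in $\Xi$. By Theorem~\ref{theorem:atoms} and Lemma~\ref{lemma:threshold}, the number of atoms of $X$ with this property is the number of $\lambda$ with $c_\lambda(f)<c$. Varying $c$ we get (1), (2) and the first half of (3).

Now apply Corollary~\ref{corollary:invariance} to the property of having exponents in none of the sets $-j/2+\ZZ_{\geq0}$, $0\leq j\leq n-2$. If $X$ is rational, then for each $\lambda$ we get
$$
E_\lambda(f)\subset\frac{n-j}2+\ZZ_{\geq0}
$$
for some $j\leq n-2$. A non-normal fiber has an exponent $a\leq1$ by Lemma~\ref{lemma:threshold}, which forces $j=n-2$. So all its exponents are integers, that is, the monodromy is unipotent.
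\qed

\medskip

Reducible fibers are expected to account for $H^{n-1,1}(X)$, see~\cite{Prz13}. The next theorem concerns the fibers that correspond to this space under Theorem~\ref{theorem:atoms}. If the index of $X$ is at least 2, the only such fiber is the one over $0$, for degree reasons.

\begin{theorem}
\label{theorem:all}
Let $X$ be a smooth rational Fano variety of any dimension $n\geq3$ whose Hodge classes are generated by divisors, and let $f$ be a generic very weak Landau--Ginzburg model for $(X,q)$. Let $\lambda$ be an eigenvalue of $c_1(X)\star_q$ on $H^{n-1,1}(X)$. Then the monodromy of periods around $\lambda$ has a Jordan block of size at least 2 with eigenvalue 1. In particular, it has infinite order.
\end{theorem}

\Proof.
Since $X$ is Fano, $H^{(n-2)}(X)=H^{n-1,1}(X)$. Consider the following property of an atom: it is an eigenvalue on $H^{(n-2)}$ and it has exponents in $\QQ\setminus(n/2+\ZZ)$. In dimension less than $n-2$ the space $H^{(n-2)}$ is zero, and in dimension $n-2$ the property is excluded by Lemma~\ref{lemma:forms}. By Corollary~\ref{corollary:invariance}, no atom of $X$ has it. By Theorem~\ref{theorem:atoms}, the set $E_\lambda(f)$ contains an integer $a$. So some period has a term $x^{a-1}(\log x)^k$ with $k\geq1$.
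\qed

\section{Rational Fano varieties with non-unipotent monodromy}
\label{section:counterexample}

Fix $\nu\geq2$ and $n\geq\nu+3$. Put $N=\nu+2$ and $k=n-N\geq1$. Let $W$ be the blow-up of $\PP^n$ along a linear subspace $\PP^k$. Let $H$ be the hyperplane class, let $E$ be the exceptional divisor, and put $L=H-E$. The nef cone of $W$ is spanned by $H$ and $L$. Let $Z\subset W$ be the intersection of general divisors of classes
$$
A=(k+1)H,\qquad B=NL+2E=2H+\nu L .
$$
It is smooth and connected. Let $X_{n,\nu}$ be the blow-up of $W$ along $Z$.

For $a,b,s\in\CC^*$ define a Laurent polynomial in $x_1,\ldots,x_k,y_1,\ldots,y_N$ by
$$
f=g\cdot\big(a+y_1+\ldots+y_N+b\,g\,y_1\cdots y_N\big),
$$
where
$$
g=1+x_0+x_1+\ldots+x_k,\qquad x_0=\frac{s}{x_1\cdots x_k\,y_1\cdots y_N}.
$$

\begin{theorem}
\label{theorem:counterexample}
The variety $X=X_{n,\nu}$ is a smooth rational Fano variety of Picard rank 3. Up to an additive constant, $f$ is a very weak Landau--Ginzburg model for $(X,q)$ with $q=(a,b,s)$. For all $q$ the fiber $f=0$ is reducible, and the monodromy of periods around it has the eigenvalue $e^{2\pi i/\nu}$.
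\end{theorem}

\Proof.
\emph{The period condition.}
The variety $X$ is a hypersurface in the toric variety $\PP_W(\mathcal O(A)\oplus\mathcal O(B))$. Its class is the tautological one, which is nef. The two fiber coordinates have classes $U=X-B$ and $V=X-A$. By adjunction, $-K_X$ is the restriction of the tautological class of $\mathcal O(-K_W-B)\oplus\mathcal O(-K_W-A)$. This class is ample, because
$$
-K_W-B=kH+L\qquad\text{and}\qquad-K_W-A=H+(N-1)L
$$
are ample. So $X$ is Fano, and $H$, $E$, $U$ form a basis of its Picard group.

The toric divisors have classes $H$ (taken $k+1$ times), $L$ (taken $N$ times), $E$, $U$ and $V$. Let a curve class have degrees $i$, $j$, $l$ on $H$, $E$, $U$. Its anticanonical degree is $d=l+N(i-j)+j$, and its degree on the class $X$ is $d+j$. By Givental's theorem (\cite{Gi98}, see also~\cite[Section D]{CCGK16}), up to a factor $e^{c\tau}$,
$$
I_X=\sum_{i,j,l}\frac{(d+j)!\ a^lb^js^i\,\tau^d}{(i!)^{k+1}\,((i-j)!)^N\,j!\,l!\,(d+j-(k+1)i)!},
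$$
where the sum is over the terms in which all arguments of factorials are non-negative.

Expand $f^d$ by the multinomial theorem, choosing $a$ exactly $l$ times and $bgy_1\cdots y_N$ exactly $j$ times. Then $g$ appears to the power $d+j$. In a constant monomial, $x_0,\ldots,x_k$ occur to a common power $i$, and each summand $y_r$ has been chosen $i-j$ times. So $I_f$ is the displayed sum. The Newton polytope of $f$ contains the exponents of $x_0,\ldots,x_k,y_1,\ldots,y_N$, so the origin is in its interior.

\emph{The monodromy.}
The fiber $f=0$ is visibly reducible. We construct a period equal to $C\lambda^{1/\nu}(1+o(1))$ as $\lambda\to0$, with $C\neq0$. Put
$$
\lambda=\varepsilon^\nu,\qquad g=\varepsilon^{\nu+1}h,\qquad y_r=w_r/\varepsilon .
$$
Let $(h,w)$ vary in a compact subset of $(\CC^*)^{N+1}$, and let $|x_2|,\ldots,|x_k|$ be close to $1/k$. Then $x_0=O(\varepsilon^N)$ as long as $x_1$ stays away from zero. So for small $\varepsilon$ the definition of $g$ can be solved holomorphically for
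$$
x_1=-1-x_2-\ldots-x_k+O(\varepsilon).
$$
In the coordinates $h,w,x_2,\ldots,x_k$ we have
$$
f=\varepsilon^\nu(\varphi+\varepsilon ah),\qquad\varphi=h(w_1+\ldots+w_N)+bh^2w_1\cdots w_N,
$$
and, up to a non-zero constant factor,
$$
\omega=\frac{\varepsilon^{\nu+1}(1+O(\varepsilon))}{1+x_2+\ldots+x_k}\ dh\wedge\bigwedge_{r=1}^N\frac{dw_r}{w_r}\wedge\bigwedge_{r=2}^k\frac{dx_r}{x_r}.
$$

Let $\Sigma=\{\varphi=1\}\subset(\CC^*)^{N+1}$. Put $p_r=hw_r$ for $1\leq r\leq N$, and $p_0=bh^2w_1\cdots w_N$. Then $h^\nu=bp_1\cdots p_N/p_0$. So $\Sigma$ is an \'etale cover of the hyperplane complement $\{p_0+\ldots+p_N=1,\ p_0\cdots p_N\neq0\}$, and $\varphi$ is a submersion along it. The form $(dh\wedge\bigwedge dw_r/w_r)/d\varphi$ on $\Sigma$ is a non-zero constant times
$$
p_0^{-\frac1\nu-1}\prod_{r=1}^Np_r^{\frac1\nu-1}\ dp_1\wedge\ldots\wedge dp_N .
$$
The Pochhammer cycle (see~\cite[Section 6]{Be10}) lifts to a compact cycle $\sigma$ on $\Sigma$. None of the exponents $\pm1/\nu$ is an integer, so the integral of this form over $\sigma$ is a non-zero multiple of
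$$
\frac{\Gamma(-1/\nu)\,\Gamma(1/\nu)^N}{\Gamma(1+1/\nu)}\neq0 .
$$

The product of $\sigma$ with the torus $|x_2|=\ldots=|x_k|=1/k$ is compact. So for small $\varepsilon$ it deforms to a cycle on $\{\varphi+\varepsilon ah=1\}$, that is, on the fiber $f=\varepsilon^\nu$. The mean value of $1/(1+x_2+\ldots+x_k)$ over this torus is 1. Hence the integral of $\omega/df$ over the deformed cycle is $C\varepsilon+O(\varepsilon^2)$ with $C\neq0$.
\qed

\begin{remark}
The polynomial $f$ is Givental's model of $X$, the type of model used in~\cite{LP25}. Givental's variables are $x_r/g$ for the divisors $H$, $gy_r$ for the divisors $L$, and $bg^2y_1\cdots y_N$, $ag$, $1/g$ for $E$, $U$, $V$. The monodromy on the middle cohomology of the fibers of any smooth fiberwise compactification has $\cP$ as a quotient, so it is not unipotent either.
\end{remark}

\section{Examples and problems}
\label{section:problems}

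\begin{example}
Let us compute Table~\ref{table}. For a weighted complete intersection threefold of index $r$ and largest degree $d>r$, the series $G_f$ of the standard model is hypergeometric in $\lambda^{-r}$. Its smallest exponent at $0$ is $r/d$, and at the other singular fibers it is $3/2$. This gives all entries except those for $X_{10}$ and $X_{14}$.

The variety $X_{14}$ is birational to a cubic, so its entry follows from Theorem~\ref{theorem:four}. The standard model for $X_{10}$ has a double component over $0$. Its series is $G(\sqrt\lambda)/\sqrt\lambda$, where $G$ is the series of the rational threefold $V_5$, see~\cite{Go07}. So its threshold over $0$ is exactly $1/2$, and all the others are $1$.
\end{example}

\begin{example}
The following example is considered in~\cite{LP25}. A hypersurface of degree $n+1$ in $\PP^{n+1}$ has, up to a shift, the model
$$
\frac{(1+x_1+\ldots+x_n)^{n+1}}{x_1\cdots x_n}.
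$$
The space $H^{n-1,1}$ corresponds to the non-reduced fiber, and the monodromy around this fiber has order $n+1$. So Theorem~\ref{theorem:all} deduces from the mirror the known irrationality of such hypersurfaces, when they have no primitive Hodge classes.
\end{example}

\begin{example}
\label{example:quadrics}
Theorem~\ref{theorem:four}(3) does not extend to normal fibers. A smooth intersection of two quadrics in $\PP^6$ is rational. Its model has
$$
G_f=\sum_{i\geq0}\frac{(3i)!\,((2i)!)^2}{(i!)^7}\lambda^{-3i-1}.
$$
This gives $3/2\in E_0(f)$, so the monodromy has the eigenvalue $-1$. The value $3/2$ is the case $j=1$ in the proof of that theorem.
\end{example}

\begin{remark}
\label{remark:conditional}
Suppose that every atom of every $m$-fold has exponents in $\QQ\cap[-m/2,\infty)$. This is a form of the bound on spectral dimension conjectured in~\cite{CKK26}. Then the first paragraph of the proof of Theorem~\ref{theorem:four} works for all $n$, and a fiber which is not log canonical implies irrationality in any dimension. The bound 1 cannot be raised, since the rational varieties $X_{n,\nu}$ have the exponents $1+1/\nu$. This suggests that log canonicity should replace unipotency in Question~\ref{question:LP}.
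\end{remark}

\begin{problem}
Remove the assumption on Hodge classes from Theorem~\ref{theorem:four}. For this one has to show that an eigenvalue with an exponent $a\leq1$ cannot be split by Hodge classes of degree at least 4.
\end{problem}

\end{document}
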